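\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\ca{\mathsf{ca}}
\def\D{\mathsf{D}}
\def\Db{\mathsf{D}^{\mathrm b}}
\def\edd{\operatorname{edd}}
\def\edim{\operatorname{edim}}
\def\Ext{\operatorname{Ext}}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\id{\mathrm{id}}
\def\mod{\operatorname{mod}}
\def\spec{\operatorname{Spec}}
\def\sing{\operatorname{Sing}}
\def\tr{\operatorname{tr}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\V{\mathrm{V}}

\begin{document}
\title{A short proof of the stability of cohomology annihilators}
\author{Claude}
\date{Autonomous unpublished manuscript}

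\begin{abstract}
Kimura proved that if a $d$-dimensional commutative Noetherian ring is local or has a dualizing complex, then its cohomology annihilator and the common annihilator of its $(d+1)$-th Ext modules have the same radical.
We give a short proof by factoring a scalar multiplication on an arbitrary finitely generated module through a complex that has no Ext in degree $d+1$.
We then recover Kimura's Jacobian characterization of equidimensionality from a single rank count.
\end{abstract}
\maketitle

\section{Introduction}

In this note a ring means a commutative Noetherian ring.
Given a ring $R$, let $\ca^n(R)$ be the ideal of elements that kill $\Ext_R^n(M,N)$ for every pair of finitely generated modules $M,N$.
These ideals increase with $n$, and their union $\ca(R)$ is the \textit{cohomology annihilator}.
Iyengar and Takahashi \cite{IT} showed that $\ca(R)$ and $\ca^{2d+1}(R)$, where $d=\dim R$, both define the singular locus $\sing R$ if $R$ is essentially of finite type over a field or is an equicharacteristic excellent local ring.
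For Cohen--Macaulay local rings with a canonical module, the work of Dey and Takahashi \cite{DeyT} implies that the radicals already stabilize in degree $d+1$.
Our main purpose is to give a simpler proof of the following theorem of Kimura \cite[Theorem 1.1]{K2}.

\begin{thm}[Theorem \ref{stable} and Corollary \ref{sing}]\label{main1}
If a $d$-dimensional ring $R$ is local or has a dualizing complex, then $\V(\ca(R))=\V(\ca^{d+1}(R))$.
If $R$ is moreover quasi-excellent, then this closed set is $\sing R$.
\end{thm}

\noindent
The proof in \cite{K2} extracts a module from a projective resolution of the dualizing complex $D$ and identifies its non-free locus with the non-Gorenstein locus.
It then bounds the annihilator of $\Ext_R^{d+1}(-,R)$ by dualizing an exact triangle, and descends to $\ca^{d+1}(R)$ one degree at a time.
We replace all of these steps by one factorization
$$
N\longrightarrow P\longrightarrow P\otimes_RD\longrightarrow P\longrightarrow N,
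$$
in which $P$ is a truncated free resolution of $N$.
As in \cite{K2}, the local case is reduced to the complete one.
There the reduction rests on a theorem of Dao and Takahashi \cite{DaoT}; here it is proved directly from Krull's intersection theorem.
The first assertion of Theorem \ref{main1} thus needs only textbook facts.
The second follows from it, as in \cite{K2}, by the known equality $\V(\ca(R))=\sing R$ of \cite{DLT,IT}.

The factorization is modeled on the Cohen--Macaulay case, where the trace ideal of the canonical module defines the non-Gorenstein locus \cite{HHS} and kills $\Ext_R^{d+1}(-,R)$ \cite{DKT}.
Its first arrow is the derived form of a standard lifting argument; see \cite[Lemma 3.8]{DeyT}.

Kimura applies Theorem \ref{main1} to Jacobian ideals, and this application can be shortened too.
Let $A$ be a polynomial or formal power series ring in $X_1,\dots,X_m$ over a field, and let $S=A/(f_1,\dots,f_c)$ have dimension $d$.
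Write $J_r(S)$ for the ideal of $S$ generated by the $(m-d+r)$-minors of $(\partial f_j/\partial X_i)$.
Our argument applies to every presentation of $S$ over the given field.
Let $\edd S$ be the largest value of $d-\dim S/\p$ as $\p$ runs through the minimal primes of $S$.

\begin{thm}[{\cite[Theorem 1.2]{K2}}]\label{main2}
Let $R$ be a $d$-dimensional affine algebra over a perfect field $k$ (resp.\ equicharacteristic complete local ring with perfect residue field $k$).
Let $S$ range over the affine algebras over arbitrary fields (resp.\ equicharacteristic complete local rings) whose spectrum is homeomorphic to $\spec R$.
For each $n\ge0$, the conditions below are equivalent.
\begin{enumerate}[\rm(i)]
\item $\edd R\le n$.
\item $\sing S\subseteq\V(J_n(S))$ for all $S$.
\item $\spec S=\V(J_{n+1}(S))$ for all $S$.
\item $J_n(S)\subseteq\sqrt{\ca^{d+1}(S)}$ for all $S$.
\end{enumerate}
They remain equivalent if the ground field (resp.\ residue field) of $S$ is required to be $k$.
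\end{thm}

Section 2 contains the whole proof of Theorem \ref{main1}, and Section 3 deduces Theorem \ref{main2}.

\section{Stabilization of the radicals in degree $d+1$}

We begin with notation and the standard facts to be used.

\begin{dfn}
We write $\mod R$ for the category of finitely generated $R$-modules and $\D(R)$ for the derived category of all $R$-modules.
Complexes are indexed cohomologically, and $\Db(R)$ consists of those with finitely generated total cohomology.
A complex $D\in\Db(R)$ is \textit{dualizing} if it has finite injective dimension and the natural morphism $R\to\RHom_R(D,D)$ is an isomorphism.
\end{dfn}

Morphisms in $\Db(R)$ localize: $\Hom_{\D(R)}(X,Y)_\p\cong\Hom_{\D(R_\p)}(X_\p,Y_\p)$ for $X,Y\in\Db(R)$ and $\p\in\spec R$.
We also use the following facts from \cite[Chapter V, \S\S2, 3, 7, 10]{H}.
\begin{enumerate}[(D1)]
\item Shifts and localizations of dualizing complexes are dualizing.
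\item Over a local ring of dimension $e$, a dualizing complex is isomorphic to a complex of injective modules that vanishes outside some interval of degrees $[j,j+e]$.
\item Over a regular local ring, a dualizing complex is isomorphic to a shift of the ring.
\item Every complete local ring has a dualizing complex.
\end{enumerate}

The first lemma takes care of completion.

\begin{lem}\label{completion}
If $(R,\m)$ is a local ring, then $\ca^n(R)=\ca^n(\widehat R)\cap R$ for every $n\ge0$.
\end{lem}

\begin{proof}
The rings $R$ and $\widehat R$ have the same modules of finite length, and by flat base change the same Ext modules between them.
So it is enough to show that, over any local ring, an element $a$ that kills $\Ext^n$ between modules of finite length kills $\Ext_R^n(M,N)$ for all $M,N\in\mod R$.

Suppose first that $N$ has finite length.
Its minimal injective resolution $I$ consists of $\m$-power torsion modules, so each cocycle $M\to I^n$ factors through $M/\m^tM$ for some $t$.
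Its class therefore comes from $\Ext_R^n(M/\m^tM,N)$ and is killed by $a$.

For general $N$, put $C=\Hom_R(F,N)$, where $F$ is a resolution of $M$ by finite free modules.
By the first case, $a$ kills $H^n(C/\m^tC)=\Ext_R^n(M,N/\m^tN)$ for all $t$.
Hence each cocycle $z\in C^n$ satisfies $az\in\bigcap_t(\partial C^{n-1}+\m^tC^n)$, and this intersection is $\partial C^{n-1}$ by Krull's intersection theorem.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
Let $D$ be a dualizing complex over a $d$-dimensional ring $R$, and let $s\in R$.
If $s\cdot\id_R$ factors through $D$ in $\D(R)$, then $s\cdot\ca(R)\subseteq\ca^{d+1}(R)$.
\end{prop}

\begin{proof}
Let $a\in\ca^n(R)$ with $n\ge1$, and let $M,N\in\mod R$.
Let $P$ be the part in degrees $-n+1,\dots,0$ of a resolution of $N$ by finite free modules.
There is an exact triangle $P\to N\to(\Omega^nN)[n]\rightsquigarrow$, where $\Omega^nN$ is the $n$-th syzygy.
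Its second morphism lies in $\Ext_R^n(N,\Omega^nN)$ and so is killed by $a$.
Thus $a\cdot\id_N$ factors as $N\to P\to N$.
Tensoring $R\to D\to R$ with $P$ factors $s\cdot\id_P$ through $P\otimes_RD$.
Therefore $sa\cdot\id_N$ is a composite
$$
N\longrightarrow P\longrightarrow P\otimes_RD\longrightarrow P\longrightarrow N.
$$

We check that $sa$ kills $\Ext_R^{d+1}(M,N)_\m$ for each maximal ideal $\m$.
If $H^0(D_\m)=0$, then $s$ is zero in $R_\m$, and we are done.
Otherwise the interval given by (D2) for $D_\m$ contains $0$, so $D_\m$ is isomorphic to a bounded complex of injective $R_\m$-modules in degrees at most $d$.
The same holds for $(P\otimes_RD)_\m$, because $P$ is a bounded complex of finite free modules in degrees at most $0$.
Hence $\Ext_{R_\m}^{d+1}(M_\m,(P\otimes_RD)_\m)=0$, and multiplication by $sa$ on $\Ext_R^{d+1}(M,N)_\m$ factors through this module.
\end{proof}

\begin{thm}\label{stable}
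If a $d$-dimensional ring $R$ is local or has a dualizing complex, then $\V(\ca(R))=\V(\ca^{d+1}(R))$.
\end{thm}

\begin{proof}
By Lemma \ref{completion}, the radicals of $\ca(R)$ and $\ca^{d+1}(R)$ for a local ring $R$ are the contractions of the corresponding radicals for $\widehat R$.
So by (D4) we may assume that $R$ has a dualizing complex $D$.
As $\ca^{d+1}(R)\subseteq\ca(R)$, we need only show that a prime $\p$ not containing $\ca(R)$ does not contain $\ca^{d+1}(R)$.

Choose $a\in\ca^n(R)\setminus\p$ for some $n$.
Then $\Ext_R^n(R/\p,R/\p)_\p=0$, so the residue field of $R_\p$ has finite projective dimension and $R_\p$ is regular.
By (D1) and (D3), we may shift $D$ so that $D_\p\cong R_\p$.
Clearing denominators, we obtain morphisms $R\to D$ and $D\to R$ that become isomorphisms at $\p$.
Their composite is $s\cdot\id_R$ for some $s\notin\p$.
Proposition \ref{key} now gives $sa\in\ca^{d+1}(R)\setminus\p$.
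\end{proof}

\begin{cor}\label{sing}
If the ring $R$ in Theorem \ref{stable} is quasi-excellent, then $\V(\ca^{d+1}(R))=\sing R$.
\end{cor}

\begin{proof}
For a quasi-excellent ring of finite dimension, $\mod R$ has a strong generator \cite[Corollary 3.12]{DLT}.
For a ring of finite dimension, the existence of such a generator implies $\V(\ca(R))=\sing R$ \cite[Theorem 1.1]{IT}.
Now apply Theorem \ref{stable}.
\end{proof}

We end the section by comparing the two auxiliary results with earlier work.

\begin{rem}
(1) Let $R$ be a Cohen--Macaulay local ring with canonical module $\omega$.
The trace ideal $\tr\omega$ is generated by the elements $s$ such that $s\cdot\id_R$ factors through $\omega$.
So Proposition \ref{key} gives
$$
(\tr\omega)\cdot\ca(R)\subseteq\ca^{d+1}(R).
$$
The argument of \cite[Remark 2.7(1)]{K2}, based on \cite{DeyT}, gives this with a power of $\tr\omega$ that depends on where the chain $\ca^n(R)$ stabilizes.

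(2) The shift of $D$ in the proof of Theorem \ref{stable} is chosen separately for each $\p$, so no global normalization of $D$ is needed.
This matters for rings such as $k[[X,Y,Z]]/(XY,XZ)$, where the localizations of $D$ at the two minimal primes lie in different degrees.

(3) In Lemma \ref{completion}, the inclusion $\supseteq$ is \cite[Theorem 4.5]{BHST}.
The equality up to radical is \cite[Lemma 2.2]{K2}.
It is obtained as in \cite[Proposition 2.4(1)]{K1} from \cite[Corollary 4.4(2)]{DaoT}, which reduces to modules of finite length at the cost of an exponent $2^{2d}$.
Krull's intersection theorem is used in a similar way in \cite{K1}.
Modules of finite length are also a tool of the recent preprint \cite{Pre}, of which we have seen only excerpts, and we claim no priority for the lemma.
\end{rem}

\section{Jacobian ideals and equidimensionality}

Let $A$ be a polynomial or formal power series ring in $m$ variables over a field $l$.
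We use the classical Jacobian criterion in the following form; see \cite{N} and \cite[\S30]{Mat}.
If $l$ is perfect and $Q\in\spec A$, then the Jacobian matrix of a generating set of $Q$ has rank $\height Q$ over the residue field of $A_Q$.

For a prime $\q$ of $S=A/(f_1,\dots,f_c)$, put $e(\q)=\edim S_\q+\dim S/\q$, where $\edim$ is the embedding dimension.

\begin{lem}\label{rank}
Let $d=\dim S$ and $r\ge0$.
If $J_r(S)\nsubseteq\q$, then $e(\q)\le d-r$.
The converse holds when $l$ is perfect.
\end{lem}

\begin{proof}
Let $Q\subseteq A$ be the preimage of $\q$, and let $\kappa$ be the residue field of $A_Q$.
The partial derivatives induce a $\kappa$-linear map $\delta\colon QA_Q/Q^2A_Q\to\kappa^m$, which is injective for perfect $l$ by the Jacobian criterion.
The span $W$ of the $f_j$ in $QA_Q/Q^2A_Q$ has dimension $\height Q-\edim S_\q=m-e(\q)$.
Since $\dim\delta(W)$ is the rank of $(\partial f_j/\partial X_i)$ over $\kappa$, we have $J_r(S)\nsubseteq\q$ if and only if $\dim\delta(W)\ge m-d+r$.
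Both assertions follow.
\end{proof}

The proof below uses dual numbers, which also appear in \cite[Proposition 3.10]{K2}.
Here they replace the construction of ideals in \cite[Theorem 3.12]{K2}.

\begin{proof}[Proof of Theorem \ref{main2}]
Dimension and $\edd$ depend only on the spectrum, so every $S$ has $\dim S=d$ and $\edd S=\edd R$.
Every $S$ is also excellent and has a dualizing complex, so Corollary \ref{sing} gives (ii)$\Leftrightarrow$(iv).

Assume (i).
Let $\q\in\spec S$, and let $\p\subseteq\q$ be a minimal prime.
The dimension formula for the affine or complete local domain $S/\p$ gives
$$
e(\q)\ge\dim S_\q+\dim S/\q\ge\dim S/\p\ge d-n,
$$
and the first inequality is strict if $\q\in\sing S$.
By Lemma \ref{rank}, $\q$ contains $J_{n+1}(S)$, and it contains $J_n(S)$ if $\q\in\sing S$.
This proves (iii) and (ii).

Suppose that (i) fails, and take a minimal prime $\p$ of $R$ with $\dim R/\p\le d-n-1$.
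The rings $S_1=R/\sqrt0$ and $S_2=S_1[T]/(T^2)$ are among the rings $S$, and their ground field (resp.\ residue field) is $k$.
Let $\q_i\in\spec S_i$ correspond to $\p$.
The local ring of $S_1$ at $\q_1$ is a field $\kappa$, and that of $S_2$ at $\q_2$ is $\kappa[T]/(T^2)$.
Hence $e(\q_1)\le d-n-1$, $e(\q_2)\le d-n$ and $\q_2\in\sing S_2$.
As $k$ is perfect, Lemma \ref{rank} gives $J_{n+1}(S_1)\nsubseteq\q_1$ and $J_n(S_2)\nsubseteq\q_2$.
So (iii) and (ii) both fail.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHST}
A. Bahlekeh, E. Hakimian, S. Salarian and R. Takahashi, Annihilation of cohomology, generation of modules and finiteness of derived dimension, \textit{Q. J. Math.} \textbf{67} (2016), 387--404.
\bibitem{DKT}
H. Dao, T. Kobayashi and R. Takahashi, Trace ideals of canonical modules, annihilators of Ext modules, and classes of rings close to being Gorenstein, \textit{J. Pure Appl. Algebra} \textbf{225} (2021), 106655.
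\bibitem{DaoT}
H. Dao and R. Takahashi, The dimension of a subcategory of modules, \textit{Forum Math. Sigma} \textbf{3} (2015), e19.
\bibitem{DLT}
S. Dey, P. Lank and R. Takahashi, Strong generation for module categories, arXiv:2307.13675.
\bibitem{DeyT}
S. Dey and R. Takahashi, Comparisons between annihilators of Tor and Ext, \textit{Acta Math. Vietnam.} \textbf{47} (2022), 123--139.
\bibitem{H}
R. Hartshorne, \textit{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.
\bibitem{HHS}
J. Herzog, T. Hibi and D. I. Stamate, The trace of the canonical module, \textit{Israel J. Math.} \textbf{233} (2019), 133--165.
\bibitem{IT}
S. B. Iyengar and R. Takahashi, Annihilation of cohomology and strong generation of module categories, \textit{Int. Math. Res. Not.} (2016), no. 2, 499--535.
\bibitem{K1}
K. Kimura, Compactness of the Alexandrov topology of maximal Cohen--Macaulay modules, arXiv:2401.04987.
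\bibitem{K2}
K. Kimura, Stability of annihilators of cohomology and closed subsets defined by Jacobian ideals, arXiv:2409.17934.
\bibitem{Mat}
H. Matsumura, \textit{Commutative ring theory}, Cambridge Stud. Adv. Math. 8, Cambridge University Press, 1986.
\bibitem{N}
M. Nagata, A Jacobian criterion of simple points, \textit{Illinois J. Math.} \textbf{1} (1957), 427--432.
\bibitem{Pre}
\textit{Singular locus, annihilation of cohomology and singularity category via modules of finite length and birational extensions}, preprint, arXiv:2612.35201.
\end{thebibliography}
\end{document}
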